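\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\sa}{\mathsf a}
\newcommand{\sfb}{\mathsf b}
\newcommand{\sd}{\mathsf d}
\newcommand{\so}{\mathsf o}
\newcommand{\sfs}{\mathsf s}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}
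\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks

\title{Local Laws for Arbitrary Separable Covariance Matrices\\ under a Fourth Moment Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a $p\times n$ matrix with independent real entries of mean zero, variance $n^{-1}$ and fourth moments of order $n^{-2}$. We prove averaged and anisotropic local laws for $A^{1/2}XBX^*A^{1/2}$ with no further hypothesis: the non-negative definite matrices $A$ and $B$, the ratio $p/n$ and the spectral parameter $z\in\C_+$ are arbitrary. The trace of the resolvent is approximated with error $(\Im z)^{-1}$ up to a logarithmic factor, and no lower moment suffices for this. The anisotropic error is given by an explicit matrix, which stays meaningful when the deterministic approximation is unbounded. Our results contain the local law of Wang and Qin \cite{WQ}, which concerns a regular right edge and entries of bounded support. They follow from a local law for matrix-valued spectral parameters, which also allows an arbitrary deterministic mean.
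\end{abstract}

\section{Introduction}

When $p$ variables are recorded at $n$ times, the data are often correlated both across variables and across time. The simplest model with both kinds of correlation has data matrix $Y=A^{1/2}XB^{1/2}$, where $X$ has independent centered entries of variance $n^{-1}$ and $A,B$ are deterministic and non-negative definite. Its sample covariance matrix
\[
\mathcal Q=YY^*=A^{1/2}XBX^*A^{1/2}
\]
is called a separable covariance matrix. The global distribution of its eigenvalues is described by two coupled equations \cite{Zhang,PS,CH}. Questions about individual eigenvalues and eigenvectors call for a \emph{local law}, that is, a deterministic approximation of the resolvent at $z=E+\ii\eta$ with $\eta$ close to the eigenvalue spacing.

For $B=I$, Knowles and Yin \cite{KY} proved the anisotropic local law in regular parts of the spectrum. The case of diagonal $A$ and $B$ belongs to the theory of random Gram matrices \cite{AEK}. Yang \cite{Yang} treated general $A$ and $B$ near the right edge, assuming that the third moments of the entries vanish. Wang and Qin \cite[Theorem 2.13]{WQ} removed this assumption, using the method of \cite{HKR}. For the linearized resolvent $G$ and the Stieltjes transform $m$ of the spectrum, with deterministic approximations $\Pi$ and $m_c$, they proved
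\begin{equation}\label{WQ}
|G_{uv}-\Pi_{uv}|\prec q+\sqrt{\frac{\Im m_{2c}}{n\eta}}+\frac1{n\eta},\qquad
|m-m_c|\prec\frac{q^2}{\sqrt{|E-\lambda_+|+\eta}}\wedge q+\frac1{n\eta}.
\end{equation}
Here $p$ and $n$ are comparable, $A$ and $B$ are bounded and non-degenerate, and $E\ge\lambda_+-c_0$, where the right edge $\lambda_+$ is assumed to be regular. The entries satisfy a fourth moment bound and the support condition $|x_{i\mu}|\prec q\le n^{-\tau}$.

Other recent local laws treat $B=I$ with dependent coordinates in each column \cite{FMPW,MM}, or with a deterministic mean \cite{HHB}. These also assume comparable dimensions, a bounded covariance, a regular spectral domain and moments of all orders. For Wigner matrices, G\"otze, Naumov and Tikhomirov \cite{GNT} showed that four moments suffice for the averaged law.

In this paper we keep only the fourth moment bound. Our first result is the averaged law
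\[
|\Tr\Theta(G(z)-\Pi(z))|\le\frac{(\log(p+n))^{40}}{\eta}\,\|\Theta\|,
\]
which holds with high probability for all $A$, $B$, $p/n$, $z\in\C_+$ and deterministic $\Theta$. In particular, the term involving $q$ in the second bound of \eqref{WQ} can be deleted. The exponent four in the moment condition is optimal (Remark \ref{rem:four}).

Our second result is an anisotropic law in the same generality. Since $\Pi$ need not be bounded, the error has to depend on the directions $u$ and $v$. We define a matrix $\Xi\ge0$ and a number $\ell\ge\frac12\eta\Tr\Xi$, which plays the role of the number of eigenvalues in the spectral window, and show that
\[
\PP\Big(|G_{uv}-\Pi_{uv}|>\lambda\sqrt{\Xi_{uu}\Xi_{vv}}\Big)\le\frac{(\log(p+n))^{75}}{\lambda^2\ell},\qquad 0<\lambda\le1 .
\]
Under a support condition we also obtain a bound with high probability. It yields the first estimate of \eqref{WQ} wherever $\Pi$ is bounded, whatever the shape of the density. We have not optimized the logarithmic factors. We treat real entries only, and we do not address the improved estimates that can hold outside the spectrum.

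The proof follows the resolvent along a characteristic of the self-consistent equation. This idea goes back to Pastur \cite{Pastur}. It was used for local laws in \cite{vSW,HL} and, together with a comparison step, in the zigzag method; see \cite{CES,CEH,MM}. We add no Gaussian component. Instead we rescale $X$ itself and differentiate with the cumulant expansion \cite{KKP}, applied to one test function that controls all quantities at once. This function is built from a sum of exponentials, a standard smooth substitute for a maximum \cite{Cha}. Large entries are split off as in \cite{LY,DY,GNT}, but at a level that depends on their position. To reach unbounded $A$ and $B$, we prove a bound on the Hilbert--Schmidt norm of the resolvent that is stronger than Ward's identity.

Section \ref{sec:main} defines the model and states the results. Section \ref{sec:flow} proves the estimates along the characteristic. Section \ref{sec:general} deduces the local law for matrix-valued spectral parameters, and Section \ref{sec:sep} returns to separable covariance matrices.

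\section{Model and Main Results}\label{sec:main}

\subsection{Separable covariance matrices}

Let $A\in\R^{p\times p}$ and $B\in\R^{n\times n}$ be deterministic, symmetric, non-negative definite and nonzero. Let $Y=A^{1/2}XB^{1/2}$ and $N=p+n$. We make one standing assumption.

\begin{assumption}\label{ass}
The entries of the $p\times n$ matrix $X=(x_{i\mu})$ are real and independent, and
\[
\E x_{i\mu}=0,\qquad \E x_{i\mu}^2=n^{-1},\qquad \E x_{i\mu}^4\le C_4n^{-2}.
\]
\end{assumption}

\subsection{Resolvents and limiting law}

For $z=E+\ii\eta\in\C_+$ we take $\sqrt z\in\C_+$ and define, as in \cite{WQ},
\[
W=\begin{pmatrix}0&X\\X^*&0\end{pmatrix},\qquad D=\diag(A^{1/2},B^{1/2}),\qquad G(z)=(\sqrt z\,DWD-z)^{-1}.
\]
The diagonal blocks of $G$ are $(YY^*-z)^{-1}$ and $(Y^*Y-z)^{-1}$. The deterministic approximation is $\Pi=\diag(\Pi_1,\Pi_2)$, where
\begin{gather*}
\Pi_1=-z^{-1}(1+m_{2c}A)^{-1},\qquad \Pi_2=-z^{-1}(1+m_{1c}B)^{-1},\\
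m_{1c}=n^{-1}\Tr A\Pi_1,\qquad m_{2c}=n^{-1}\Tr B\Pi_2 .
\end{gather*}
This system has a unique solution $(m_{1c},m_{2c})\in\C_+^2$, and both components are Stieltjes transforms of finite measures on $[0,\infty)$ \cite{Zhang,CH}. Hence
\[
\rho_k:=\Im(\sqrt z\,m_{kc})>0,\qquad k=1,2 .
\]
Our errors are expressed through the real symmetric matrix $\Xi$ and the number $\ell$ given by
\begin{equation}\label{Xi}
\Xi=|z|^{1/2}\,\Pi^*\diag(\rho_2A,\rho_1B)\,\Pi,\qquad \ell=|z|^{1/2}(\Im\sqrt z)\Tr\Xi\ \ge\ \frac\eta2\Tr\Xi .
\end{equation}

\subsection{Notations}

Throughout, $\Lambda=(\log N)^3$, and $N$ is larger than a constant depending only on $C_4$. Constants $c,C>0$ depend only on $C_4$ and on any other constants named in the statement at hand. We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ for $a\lesssim b\lesssim a$. The notation $\xi\prec\zeta$ means that $\PP(|\xi|>N^{\varepsilon}\zeta)\le N^{-d}$ for all fixed $\varepsilon,d>0$ and large $N$, uniformly in all other parameters.

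The index $i$ runs over the first $p$ coordinates of $\C^N$, the index $\mu$ over the last $n$, and $a,b$ over all of them. The projections onto the two blocks are $P_1$ and $P_2$. We write $\|\cdot\|$, $\|\cdot\|_{\HS}$ and $\|\cdot\|_1$ for the operator, Hilbert--Schmidt and trace norms, and $\Theta_{uv}=u^T\Theta v$. Test vectors $u,v$ are deterministic and real. Complex vectors are handled by taking real and imaginary parts.

We say that $X$ has \emph{support $q$}, where $n^{-1/2}\le q\le1$, if $\max_{i,\mu}|x_{i\mu}|\prec q$. This is assumed only where we say so. If all moments of $\sqrt n\,x_{i\mu}$ are bounded, then $X$ has support $n^{-1/2}$.

\subsection{Main result: local law}

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass}, the following hold for all $A$, $B$ and $z\in\C_+$.
\begin{itemize}
\item[(1)] {\bf Averaged local law}: For every deterministic $\Theta\in\C^{N\times N}$, with probability at least $1-e^{-\Lambda/3}$,
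\begin{equation}\label{avg}
|\Tr\Theta(G-\Pi)|\le\frac{(\log N)^{40}}\eta\|\Theta\|.
\end{equation}
\item[(2)] {\bf Anisotropic local law}: For all $u,v\in\R^N$ and $0<\lambda\le1$,
\[
\PP\Big(|G_{uv}-\Pi_{uv}|>\lambda\sqrt{\Xi_{uu}\Xi_{vv}}\Big)\le\frac{(\log N)^{75}}{\lambda^2\ell}.
\]
\item[(3)] {\bf Bounded support}: Suppose that $X$ has support $q$, and put
\[
\fq=\frac q{\sqrt{\rho_1\rho_2}},\qquad \fm=|z|^{1/2}\max\big(\rho_2\|A\Pi_1\|,\rho_1\|B\Pi_2\|\big).
\]
If $\ell\ge N^\varepsilon$ and $\fq\fm\le N^{-\varepsilon}$ for a fixed $\varepsilon>0$, then
\[
|G_{uv}-\Pi_{uv}|\prec(\ell^{-1/2}+\fq)\sqrt{\Xi_{uu}\Xi_{vv}}.
\]
\end{itemize}
\end{theorem}

We will see in \eqref{norm} that $\fm\le1$ and $\ell\le2n\rho_1\rho_2$. So if all moments are bounded, part (3) says that
\[
|G_{uv}-\Pi_{uv}|\prec\sqrt{\Xi_{uu}\Xi_{vv}/\ell}\qquad\text{whenever }\ell\ge N^\varepsilon .
\]
When $\Pi$ is bounded, the error takes its familiar form and no lower bound on $\ell$ is needed.

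\begin{corollary}\label{cor}
Let Assumption \ref{ass} hold and fix $\tau>0$. Suppose that $\tau\le p/n\le\tau^{-1}$, that $\|A\|,\|B\|\le\tau^{-1}$, and that each of $A$ and $B$ has a proportion at least $\tau$ of its eigenvalues above $\tau$. Let $\tau\le E\le\tau^{-1}$ and $0<\eta\le\tau^{-1}$, and suppose that $\|\Pi(E+\ii y)\|\le\tau^{-1}$ for $\eta\le y\le\max(\eta,1)$. Put $\Psi=\sqrt{\rho_2/(n\eta)}+1/(n\eta)$. Then for unit vectors $u,v$, fixed $\varepsilon\in(0,1/4)$ and large $n$,
\[
\PP\big(|G_{uv}-\Pi_{uv}|>n^{3\varepsilon}\Psi\big)\le n^{-\varepsilon}.
\]
If $X$ has support $q\le n^{-\tau}$, then $|G_{uv}-\Pi_{uv}|\prec q+\Psi$.
\end{corollary}

On the domain of \cite{WQ} we have $\|\Pi\|\lesssim1$ and $\rho_2\lesssim\Im m_{2c}+\eta\lesssim\Im m_{2c}$, by \cite[Lemma 2.12]{WQ}. Thus Corollary \ref{cor} contains their anisotropic law. Taking $\Theta=P_1$, $D^2P_1$ and $D^2P_2$ in \eqref{avg} gives their averaged law, with the error reduced to $(n\eta)^{-1}$.

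\begin{remark}\label{rem:four}
The bound \eqref{avg} fails if only a moment of order $\alpha<4$ is bounded. We may take $3<\alpha<4$, $p=n$ and $A=B=I$. Let the entries be symmetric, with $|x_{i\mu}|=10$ with probability $n^{-\alpha/2}$ and $|x_{i\mu}|=c_nn^{-1/2}$ otherwise, where $c_n\to1$ fixes the variance. Then $\E|\sqrt n\,x_{i\mu}|^\alpha$ is bounded. With probability tending to one, there are $k\asymp n^{2-\alpha/2}$ large entries, they lie in distinct rows and columns, and the sign matrix multiplied by $c_nn^{-1/2}$ has norm at most $3$. On this event $XX^*$ has $k$ eigenvalues in $[45,175]$ and all others in $[0,9]$.

Integrate $\Tr P_1(G-\Pi)$ over the circle with diameter $[25,200]$. The integral has modulus $2\pi k$, and the integrand and its derivative are $O(n)$ on the circle. Applying \eqref{avg} on an $n^{-2}$-net of the part with $|\Im z|\ge n^{-1}$ would give $k\lesssim(\log n)^{41}$, which is false.
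\end{remark}

\subsection{Main result: matrix-valued spectral parameters}

Let $Z=Z^T\in\C^{N\times N}$ be deterministic with $\Gamma:=\Im Z>0$. Put
\[
R=R(Z)=(W-Z)^{-1},\qquad \cS[\Theta]=n^{-1}\big(\Tr(P_2\Theta)P_1+\Tr(P_1\Theta)P_2\big).
\]
For any positivity-preserving linear map $\cS$, the equation
\begin{equation}\label{MDE}
-M^{-1}=Z+\cS[M]
\end{equation}
has a unique solution $M=M(Z)$ with $\Im M>0$, and it is holomorphic in $Z$ \cite{HRS}. In our case uniqueness gives $M=M^T$. Write $\Sigma=\cS[\Im M]=\rho_2P_1+\rho_1P_2$ and define
\[
L=n\rho_1\rho_2,\qquad \ell=\Tr(\Gamma M^*\Sigma M),\qquad |u|_M=\|\Sigma^{1/2}Mu\|,\qquad \fm=\|\Sigma^{1/2}M\Sigma^{1/2}\|,
\]
and $\fq=q/\sqrt{\rho_1\rho_2}$. For $Z=\sqrt zD^{-2}$ these agree with the earlier definitions.

\begin{theorem}\label{thm:general}
Under Assumption \ref{ass}, the following hold for every such $Z$.
\begin{itemize}
\item[(1)] If $\Theta$ is deterministic with $\|\Theta\|\le1$ and $\Theta_\Gamma:=\Gamma^{1/2}\Theta\Gamma^{1/2}$, then $|\Tr\Theta_\Gamma(R-M)|\le\Lambda^{13}$ with probability at least $1-e^{-\Lambda/3}$.
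\item[(2)] For $0<\lambda\le1$, we have $\PP\big(|R_{uv}-M_{uv}|>\lambda|u|_M|v|_M\big)\le\Lambda^{25}/(\lambda^2\ell)$.
\item[(3)] If $X$ has support $q$, $\ell\ge N^\varepsilon$ and $\fq\fm\le N^{-\varepsilon}$ for a fixed $\varepsilon>0$, then
\begin{equation}\label{gen3}
|R_{uv}-M_{uv}|\prec(\ell^{-1/2}+\fq)|u|_M|v|_M,\qquad \|\Sigma^{1/2}Ru\|^2\prec\frac L\ell|u|_M^2 .
\end{equation}
\end{itemize}
\end{theorem}

For invertible $A$ and $B$, this also covers the data matrix $Y_0+A^{1/2}XB^{1/2}$ with an arbitrary real deterministic $Y_0$. One takes $Z=D^{-1}\big(\sqrt z-\big(\begin{smallmatrix}0&Y_0\\Y_0^*&0\end{smallmatrix}\big)\big)D^{-1}$.

These definitions make sense for any common variance $\mathsf v$ in place of $n^{-1}$, with $L=\rho_1\rho_2/\mathsf v$. We shall often make the substitution
\[
W\to H=\frac W{\sqrt{\rho_1\rho_2}},\qquad Z\to\Sigma^{-1/2}Z\Sigma^{-1/2},\qquad u\to\Sigma^{-1/2}u,
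\]
under which $R$ and $M$ are multiplied by $\Sigma^{1/2}$ on both sides. It preserves $L$, $\ell$, $\fm$, $|u|_M$ and the assertions of Theorem \ref{thm:general}. We call the new coordinates \emph{normalized}. In them the entries $h_{i\mu}$ have variance $L^{-1}$ and fourth moment at most $C_4L^{-2}$, the support parameter is $\fq$, the prefactor in $\cS$ is $L^{-1}$, and $\Sigma=I$. The imaginary part of \eqref{MDE} then gives
\begin{equation}\label{norm}
\begin{gathered}
\Im M=M(\Gamma+1)M^*=M^*(\Gamma+1)M,\qquad \fm=\|M\|\le1,\\
\Tr P_k\Im M=L\le\min(p,n),\qquad \ell=2L-\|M\|_{\HS}^2 .
\end{gathered}
\end{equation}

The proof of Theorem \ref{thm:general} has two steps.

\medskip\noindent(A) \emph{An interpolation step.} We prove the local laws for truncated entries, assuming a small lower bound on $\Gamma$.

\medskip\noindent(B) \emph{A perturbation step.} We restore the large entries and remove the lower bound on $\Gamma$.

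\medskip
To state the result of step (A), we work in normalized coordinates and introduce the weights
\[
w_a=\|Me_a\|+N^{-1},\qquad w_*=\max_aw_a,\qquad \omega_{i\mu}=\sqrt{w_iw_\mu}.
\]
By \eqref{norm}, if $L\ge2$ then
\begin{equation}\label{weights}
w_a\le2,\qquad \sum_aw_a^2\le5L,\qquad |M_{ab}|\le\sqrt{w_aw_b}.
\end{equation}
We consider matrices $H$ with the block form of $W$, whose entries $h_{i\mu}$ are real, independent and satisfy
\begin{equation}\label{trunc}
|h_{i\mu}|\le r_{i\mu},\quad \E h_{i\mu}^4\lesssim\frac1{L^2},\quad |\E h_{i\mu}|\lesssim\frac{\Lambda^3\omega_{i\mu}^3}{L^2},\quad \Big|\Var h_{i\mu}-\frac1L\Big|\lesssim\frac{\Lambda^3\omega_{i\mu}^2}{L^2},
\end{equation}
for deterministic levels $2L^{-1/2}\le r_{i\mu}\le(\Lambda\omega_{i\mu})^{-1}$. For $0\le t\le1$ put
\begin{equation}\label{flow}
R_t=\big(\sqrt t\,H-Z-(1-t)\cS[M]\big)^{-1},\qquad \eta_*=\frac{\Lambda^{12}}L,\qquad \eta_t=\eta_*+1-t .
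\end{equation}
Thus $R_0=M$ and $R_1=(H-Z)^{-1}$. We write $T_k=\Tr P_k(R_t-M)$.

\begin{theorem}\label{thm:flow}
In normalized coordinates, suppose that $\eta_*\le1/2$, $\Gamma\ge2\eta_*$ and \eqref{trunc} holds. Let $\|\Theta\|\le1$ and $\|Mu\|=\|Mv\|=1$.
\begin{itemize}
\item[(1)] For each $t$, with probability at least $1-e^{-\Lambda/2}$,
\[
\max_k|T_k|\le3\Lambda^4/\eta_t,\qquad |\Tr\Theta_\Gamma(R_t-M)|\le3\Lambda^5 .
\]
\item[(2)] We have $\E\|R_1u\|^2\lesssim L/\ell$ and $\E|(R_1-M)_{uv}|^2\le\Lambda^7/\ell$.
\item[(3)] If $r_{i\mu}=r\le(\Lambda w_*)^{-1}$ for all $i,\mu$, then with probability at least $1-e^{-\Lambda/2}$,
\[
\|R_1u\|^2\lesssim\Lambda L/\ell,\qquad |(R_1-M)_{uv}|\le3\Lambda(r+\Lambda^4\ell^{-1/2}).
\]
\end{itemize}
\end{theorem}

\section{Proof of Theorem \ref{thm:flow}}\label{sec:flow}

\subsection{Main tools}

In this section $R=R_t$ is regarded as a function of $t$ and of the variables $y_{i\mu}=\sqrt t\,h_{i\mu}$, which range over $I_{i\mu}=[-r_{i\mu},r_{i\mu}]$. The derivative $\partial_t$ is taken at fixed $y$. When $(i,\mu)$ is fixed, we drop these indices and write $\partial=\partial/\partial y_{i\mu}$. With $\Delta=e_ie_\mu^T+e_\mu e_i^T$,
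\[
\partial R=-R\Delta R,\qquad \partial_tR=-R\,\cS[M]R .
\]
Let $\Gamma_t=\Gamma+1-t\ge\eta_t$ and $V_u=\|Ru\|^2$. Since $R$ is symmetric, $R^*=\bar R$. We have Ward's identity and the bounds
\begin{equation}\label{ward}
R^*\Gamma_tR=R\Gamma_tR^*=\Im R,\qquad \|\Gamma_t^{1/2}R\Gamma_t^{1/2}\|\le1,\qquad \|R\|\le\frac1{\eta_t},\qquad V_u\le\frac{\Im R_{uu}}{\eta_t}.
\end{equation}

Define the operator $\cL=\partial_t+(2L)^{-1}\sum_{i,\mu}\partial_{i\mu}^2$. A direct computation gives $L^{-1}\sum_{i,\mu}\Delta Q\Delta=\cS[Q]+\mathcal T[Q]$, where $\mathcal T[Q]=L^{-1}(P_1Q^TP_2+P_2Q^TP_1)$ has norm at most $\|Q\|/L$. Put $\kappa_k=L^{-1}\|RP_k\|_{\HS}^2=L^{-1}\|P_kR\|_{\HS}^2$. Then
\begin{align}
\cL R&=R\cK R,& \cK&=\cS[R-M]+\mathcal T[R],\label{L1}\\
\cL(R^*R)&=R^*(\kappa_2P_1+\kappa_1P_2+\cK')R,& \cK'&=R\cK+(R\cK)^*+\mathcal T[R^*R].\label{L2}
\end{align}

An \emph{observable} is a function $f=c_t\Re(\zeta O)+c_t'$, where $|\zeta|=1$, the coefficients $c_t>0$ and $c_t'\in\R$ are deterministic $C^1$ functions, and $O$ is one of the following:
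\begin{align*}
&\eta_t\Tr P_kR,\quad \Tr\Theta_\Gamma R,\quad \eta_t^2\Tr R^*R&&\text{(trace type)},\\
&R_{uv},\quad \eta_t(R^*R)_{uv}&&\text{(bilinear type)}.
\end{align*}
Given the other entries of $y$, we call $(i,\mu)$ \emph{tame} if, for at least one value of $y_{i\mu}\in I_{i\mu}$, we have $|R_{ab}|\le4\sqrt{w_aw_b}$ for all $a,b\in\{i,\mu\}$.

\begin{lemma}\label{lem:der}
There are non-negative locally Lipschitz functions $\so_{i\mu}$ of $y$, and for each observable $f$ two further such functions $\sa_{i\mu}$ and $\sfb_{i\mu}$, with the following properties. If $(i,\mu)$ is tame, then on all of $I_{i\mu}$,
\begin{gather}
|\partial f|\lesssim\sa,\qquad |\partial^jf|\lesssim\omega^j\sfb\quad(1\le j\le4),\qquad |\partial^3f|\lesssim\omega^2(\sa+\so\sfb),\label{der}\\
|\partial\sa|\lesssim\omega^2\sfb,\qquad |\partial\sfb|\lesssim\omega\sfb\qquad\text{almost everywhere}.\label{stab}
\end{gather}
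Put
\[
\sd_f(r)=r\sa+r^2\omega^2\sfb,\qquad \sfs_f=\sd_f(L^{-1/2}),\qquad \sigma_f^2=\sum_{i,\mu}\sfs_f^2 .
\]
If $\Tr\Im R\le4L$, then $\sum_{i,\mu}\so^2\lesssim L/\eta_t$ and
\begin{equation}\label{sigma}
\sigma_f^2\lesssim c_t^2/\eta_t\quad\text{(trace type)},\qquad \sigma_f^2\lesssim c_t^2V_uV_v/L\quad\text{(bilinear type)}.
\end{equation}
For the trace type, $\sfb=c_t$.
\end{lemma}

\begin{proof}
We may take $c_t=1$. Adding $x$ to $y_{i\mu}$ changes the $2\times2$ matrix $g=(R_{ab}/\sqrt{w_aw_b})_{a,b\in\{i,\mu\}}$ into $\big(1+x\omega g\big(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\big)\big)^{-1}g$. Since $|x|\omega\le2/\Lambda$, tameness gives $|R_{ab}|\lesssim\sqrt{w_aw_b}$ for $a,b\in\{i,\mu\}$ on all of $I_{i\mu}$.

A \emph{word} is a product of one, two or three factors from $\{R,\bar R\}$, where consecutive factors are separated by one of $\eta_t$, $\eta_tP_1$, $\eta_tP_2$, $\Theta_\Gamma$. Each separator has the form $\Gamma_t^{1/2}Q\Gamma_t^{1/2}$ with $\|Q\|\le1$. By \eqref{ward}, a word $\mathcal W$ with at least two factors satisfies $|\mathcal W_{ab}|^2\le\Im R_{aa}\Im R_{bb}$. Hence every word satisfies
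\begin{equation}\label{word}
|\mathcal W_{ab}|\lesssim\sqrt{w_aw_b}\qquad(a,b\in\{i,\mu\})
\end{equation}
if $(i,\mu)$ is tame. Also by \eqref{ward}, $\|\mathcal W\|_{\HS}^2\le\eta_t^{-1}\Tr\Im R$. Let $\so=\sum_{\mathcal W}(|\mathcal W_{i\mu}|+|\mathcal W_{\mu i}|)$. The bound on $\sum\so^2$ follows. The derivative $\partial^j\mathcal W$ is a sum of boundedly many terms $\pm\mathcal W_0\Delta\mathcal W_1\cdots\Delta\mathcal W_j$, with words $\mathcal W_0,\dots,\mathcal W_j$.

For the trace type take $\sa=\so$ and $\sfb=1$. By cyclicity, $\partial^jO$ is a sum of products of $j$ entries of words, in which each of $i$ and $\mu$ occurs $j$ times as an index. If $j$ is odd, one of these entries is off-diagonal. So \eqref{word} gives \eqref{der} and \eqref{stab}, and \eqref{weights} gives \eqref{sigma}.

For the bilinear type let $g_a^u=|(Ru)_a|+\eta_t|(R^*Ru)_a|$, so that $\sum_a(g_a^u)^2\le4V_u$. Take
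\[
\sa=g_i^ug_\mu^v+g_\mu^ug_i^v,\qquad \sfb=\xi_u\xi_v,\qquad\text{where}\quad \xi_u=\frac{g_i^u}{\sqrt{w_i}}+\frac{g_\mu^u}{\sqrt{w_\mu}} .
\]
Since $u$ and $v$ are real, each term of $\partial^jO$ is bounded by $g_a^ug_b^v$ times $j-1$ entries of words. Again each of $i$ and $\mu$ occurs $j$ times in total. This gives the first two bounds in \eqref{der}. For $j=3$, either $\{a,b\}=\{i,\mu\}$ or one of the two entries is off-diagonal, which gives the third. Likewise $|\partial g_a^u|\lesssim\sqrt{w_a}\,\omega\xi_u$ for $a\in\{i,\mu\}$, which gives \eqref{stab}. Finally,
\[
\sum_{i,\mu}\sa^2\lesssim V_uV_v,\qquad \sum_{i,\mu}(\omega\xi_u)^4\lesssim\sum_{i,\mu}\big((g_i^u)^4w_\mu^2+(g_\mu^u)^4w_i^2\big)\lesssim LV_u^2,
\]
and \eqref{sigma} follows by the Cauchy--Schwarz inequality.
\end{proof}

The next lemma shows that an observable behaves like a diffusion with drift $\cL f$ and variance rate $\sigma_f^2$. It uses the a priori bounds
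\begin{equation}\label{good}
|R_{ab}|\le4\sqrt{w_aw_b}\quad\text{for all }a,b,\qquad \Tr\Im R\le4L .
\end{equation}
Let $\theta_t=t^{-1/2}+\eta_t^{-1/2}$. Since $\eta_*\ge N^{-1}$,
\begin{equation}\label{int}
\int_0^1\theta_t\eta_t^{-1/2}\,\dd t\lesssim\log N .
\end{equation}
Fix a smooth non-decreasing function $\chi$ with $\chi(x)=x$ for $x\le e^\Lambda$, which is constant for $x\ge2e^\Lambda$ and satisfies $|\chi^{(j)}(x)|\lesssim x^{1-j}$ for $x>0$ and $j\le4$.

\begin{lemma}\label{lem:ode}
\begin{itemize}
\item[(a)] Let $\mathcal F$ be a finite family of observables, $f_*=\max_{f\in\mathcal F}f$ and $\Phi=\sum_{f\in\mathcal F}e^f$. Suppose that on the set $\{y:f_*\le2\Lambda\}$ we have \eqref{good} and
\begin{equation}\label{jump}
r_{i\mu}^j|\partial_{i\mu}^jf|\lesssim1\qquad(f\in\mathcal F,\ 1\le j\le4).
\end{equation}
Then
\[
\frac{\dd}{\dd t}\E\chi(\Phi)\le\E\sum_{f\in\mathcal F}e^f\Big[\chi'(\Phi)\cL f+C\Lambda^3\mathbf 1_{\{\Phi\le Ce^\Lambda\}}(\theta_t\sigma_f+\sigma_f^2)\Big].
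\]
\item[(b)] Let $f$ be an observable such that $f$, $\partial_tf$, $\partial^jf$ $(j\le4)$ and $\sfs_f$ are bounded by $N^C$ for all $y$. If \eqref{good} holds on an event $\mathcal E$ of probability at least $1-e^{-\Lambda/2}$, then
\[
\frac{\dd}{\dd t}\E f^2\le\E\,\mathbf 1_{\mathcal E}\Big[2f\cL f+C\Lambda^3(\theta_t|f|\sigma_f+\sigma_f^2)\Big]+\theta_tN^{-10}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
For a bounded real random variable $y$ and $\varphi\in C^3$, we use the cumulant expansion in the form
\[
\E y\varphi(y)=\E y\,\E\varphi(y)+\Var y\,\E\varphi'(y)+\tfrac12\E(y-\E y)^3\,\E\varphi''(y)+O\Big(\E\Big[(y^4+\E y^4)\sup_{|x|\le|y|}|\varphi'''(x)|\Big]\Big).
\]
It is exact for quadratic $\varphi$, and the general case follows from Taylor's formula at $0$ and Young's inequality.

Let $F=\chi(\Phi)$ in case (a) and $F=f^2$ in case (b). We have $\frac{\dd}{\dd t}\E F=\E\partial_tF+(2t)^{-1}\sum_{i,\mu}\E y_{i\mu}\partial_{i\mu}F$. Put $r=\max(|h_{i\mu}|,L^{-1/2})\le r_{i\mu}$. The expansion and \eqref{trunc} give
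\begin{equation}\label{exp}
\Big|\frac{\dd}{\dd t}\E F-\E\cL F\Big|\lesssim\sum_{i,\mu}\E\bigg[\frac{\Lambda^3\omega^3}{L^2\sqrt t}|\partial F|+\frac{\Lambda^3\omega^2}{L^2}|\partial^2F|+\frac{|\partial^3F|}{L^{3/2}}+r^4\sup_{|x|\le r}|\partial^4F|_x\bigg],
\end{equation}
where the subscript $x$ means that $y_{i\mu}$ is set equal to $x$.

We localize to an event $\mathcal E_{i\mu}$ that does not depend on $y_{i\mu}$. In case (a), it is the event that $\Phi\le2e^\Lambda$ at some point of $I_{i\mu}$. Outside it, the derivatives $\partial^jF$ vanish on $I_{i\mu}$. On it, \eqref{jump} and a continuity argument show that each $f$ varies by $O(1)$ over $I_{i\mu}$. Hence $\Phi\le Ce^\Lambda$ and $f_*\le2\Lambda$ throughout $I_{i\mu}$. In case (b), $\mathcal E_{i\mu}$ is the event that $(i,\mu)$ is tame. It contains $\mathcal E$, and every contribution of $\mathcal E^c$ is at most $\theta_tN^Ce^{-\Lambda/2}$. In both cases Lemma \ref{lem:der} applies on $\mathcal E_{i\mu}$.

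Put $(F_f,\alpha_f,\beta_f)=(\chi'(\Phi)e^f,e^f,e^f)$ in case (a), and $(F_f,\alpha_f,\beta_f)=(2f,|f|,1)$ in case (b). Then $\partial F=\sum_fF_f\partial f$ and $|F_f|\lesssim\alpha_f$. For $0<s\le r_{i\mu}$, the bounds \eqref{der} give $s^j|\partial^jf|\lesssim\sd_f(s)$, and the chain rule gives
\begin{equation}\label{chain}
s^j\Big|\partial^jF-\sum_fF_f\,\partial^jf\Big|\lesssim\sum_f\beta_f\,\sd_f(s)^2,\qquad j=2,3,4 .
\end{equation}
In case (a) we have used \eqref{jump} and the inequality $\Phi^{-1}(\sum_fe^f\sd_f)^2\le\sum_fe^f\sd_f^2$.

Apply \eqref{chain} with $s=L^{-1/2}$, together with \eqref{der}. The first three terms in \eqref{exp}, and the contribution of $(i,\mu)$ to $\cL F-\sum_fF_f\cL f$, are then bounded by a constant times
\begin{equation}\label{each}
\Lambda^3\sum_f\bigg[\alpha_f\Big(\frac{\omega^2}{L\sqrt t}+\frac\so{\sqrt L}\Big)\sfs_f+\beta_f\sfs_f^2\bigg].
\end{equation}

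For the last term in \eqref{exp}, let $|x|\le r$. By \eqref{stab}, we have $\sfb|_x\lesssim\sfb|_0$ and $\sd_f(r)|_x\lesssim\sd_f(r)|_0\le r^2L\,\sfs_f|_0$. Moreover $e^f|_x\lesssim e^f|_0$ in case (a), and $|f|_x\le|f|_0+C\sd_f(r)|_0$ in case (b). Therefore \eqref{chain} with $s=r$ gives
\[
r^4\sup_{|x|\le r}|\partial^4F|_x\lesssim r^4L^2\,\mathcal B|_0,\qquad \mathcal B:=\sum_f\Big(\alpha_f\frac{\omega^2}L\sfs_f+\beta_f\sfs_f^2\Big).
\]
The variable $\mathbf 1_{\mathcal E_{i\mu}}\mathcal B|_0$ is independent of $h_{i\mu}$, and $\E r^4L^2\lesssim1$. By \eqref{trunc}, the event $|h_{i\mu}|\le2L^{-1/2}$ has probability at least $1/2$. On it, the same comparisons give $\mathcal B|_0\lesssim\mathcal B$. Thus the last term contributes at most $C\,\E\mathbf 1_{\mathcal E_{i\mu}}\mathcal B$, which is also covered by \eqref{each}.

It remains to sum \eqref{each} over $i$ and $\mu$. Under \eqref{good} we have $\sum\omega^4\lesssim L^2$ and $\sum\so^2\lesssim L/\eta_t$, so the Cauchy--Schwarz inequality gives both claims.
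\end{proof}

\subsection{High probability estimation}

We now prove parts (1) and (3) of Theorem \ref{thm:flow}. Put
\[
\kappa=\frac{\kappa_1+\kappa_2}2,\qquad \gamma=\frac\ell{2L},\qquad \bar\kappa_t=\frac1{\gamma+1-t},\qquad \delta_t=\frac{\Lambda^5}{L\eta_t^2}\le\frac{\Lambda^{-7}}{\eta_t}.
\]
From $\ell\ge2\eta_*\|M\|_{\HS}^2=2\eta_*(2L-\ell)$ and $\eta_*\le1/2$ we get $\eta_*\le\gamma\le1$. In particular $\ell\ge2\Lambda^{12}$ and $\bar\kappa_t\le1/\eta_t$. At $t=0$ we have $\kappa=1-\gamma\le\bar\kappa_0$.

Define $\nu_t$ by $\nu_0=1$ and $\dot\nu_t/\nu_t=\min(\eta_t^{-1},2\bar\kappa_t)$. If $1-t\ge\gamma$, then $\nu_t\le\eta_0/\eta_t\le4\bar\kappa_t$. On the remaining interval, of length $\gamma$, the function $\nu_t$ grows by a factor of at most $e^2$. Hence
\begin{equation}\label{nu}
\nu_t\lesssim\bar\kappa_t\lesssim L/\ell,\qquad \nu_t^2/L\lesssim(\ell\eta_t)^{-1}.
\end{equation}

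Let $\mathcal F$ consist of the following observables, where $\zeta$ ranges over the $N$-th roots of unity and $k,a,b$ take all values:
\begin{align*}
f_1&=\Lambda^{-3}\eta_t\Re(\zeta T_k),& f_2&=\Lambda^{-4}\Re\big(\zeta\Tr\Theta_\Gamma(R-M)\big),\\
f_3&=2L\Lambda^{-4}\eta_t^2(\kappa-\bar\kappa_t),& f_4&=\Lambda\Re\big(\zeta(R-M)_{ab}\big)/\sqrt{w_aw_b}.
\end{align*}
For part (3) only, put $\psi=r+\Lambda^4\ell^{-1/2}$ and add
\[
f_5=\frac{V_x}{w_*^2\nu_t},\qquad f_6=\frac{\Re\big(\zeta(R-M)_{xx'}\big)}{\psi w_*^2},\qquad x,x'\in\{e_1,\dots,e_N,w_*u,w_*v\}.
\]
All these vectors satisfy $\|Mx\|\le w_*$. We have $|\mathcal F|\lesssim N^3$ and $f_*\ge0$, and $f_*\le1$ at $t=0$.

\begin{lemma}\label{lem:check}
On the set $\{f_*\le2\Lambda\}$, the bounds \eqref{good} and \eqref{jump} hold, and every $f\in\mathcal F$ satisfies
\begin{equation}\label{check}
\sigma_f^2\lesssim\frac{\Lambda^{-6}}{\eta_t},\qquad \cL f\le\frac{C(1+f_*-f)}{\eta_t}.
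\end{equation}
\end{lemma}

\begin{proof}
The bounds on $f_1$, $f_3$ and $f_4$ give
\[
|T_k|\le3\Lambda^4/\eta_t\le L,\qquad \kappa\le\bar\kappa_t+\delta_t,\qquad |R_{ab}|\le4\sqrt{w_aw_b}.
\]
This proves \eqref{good}. With \eqref{ward}, it also gives $V_{e_a}\le4w_a/\eta_t$ and
\begin{equation}\label{K}
\kappa_k\le\frac1{\eta_t}+\delta_t,\qquad \|\cK\|\le\frac{\max_k|T_k|+\eta_t^{-1}}L\le\frac{4\Lambda^4}{L\eta_t},\qquad \|\cK'\|\lesssim\frac{\Lambda^4}{L\eta_t^2}.
\end{equation}
Since also $\kappa_k\le2\kappa$, we get $\max_k\kappa_k\le\dot\nu_t/\nu_t+2\delta_t$. By \eqref{L1} and \eqref{L2}, all real vectors $x,x'$ therefore satisfy
\begin{equation}\label{drift}
\cL(V_x/\nu_t)\le3\delta_tV_x/\nu_t,\qquad |\cL R_{xx'}|\le\frac{4\Lambda^4}{L\eta_t}\sqrt{V_xV_{x'}}.
\end{equation}

\emph{The observables $f_1,f_2,f_3$.} They are of trace type with $c_t\le\Lambda^{-3}$, so Lemma \ref{lem:der} gives \eqref{jump} and the bound on $\sigma_f$. For the drift of $f_1$, we use $|\cL T_k|\le L\kappa_k\|\cK\|$ and $\Lambda^{-3}\eta_t\max_k|T_k|\le f_*/\cos(\pi/N)\le f_*+1$. They give
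\[
\cL f_1\le-\frac{f_1}{\eta_t}+\Big(\frac1{\eta_t}+\delta_t\Big)(f_*+2)\le\frac{f_*-f_1+C}{\eta_t}.
\]
By \eqref{ward}, $\|R\Theta_\Gamma R\|_1\le\Tr\Im R\le4L$. Hence $|\cL f_2|\le4L\Lambda^{-4}\|\cK\|\lesssim1/\eta_t$. The trace of \eqref{L2} gives $\cL\kappa\le\kappa_1\kappa_2+\|\cK'\|\kappa\le\kappa^2+\|\cK'\|\kappa$. Since $\partial_t\bar\kappa_t=\bar\kappa_t^2$, we obtain
\[
\cL f_3\le\Big(\kappa+\bar\kappa_t-\frac2{\eta_t}\Big)f_3+\frac C{\eta_t}.
\]
The first term is at most $2\Lambda\delta_t$ if $f_3\ge0$, and at most $2(f_*-f_3)/\eta_t$ if $f_3<0$.

\emph{The observable $f_4$.} We have $|\partial^jR_{ab}|\lesssim\omega^j\sqrt{w_aw_b}$ and $r_{i\mu}\omega\le1/\Lambda$, which gives \eqref{jump}. By \eqref{sigma} and \eqref{drift}, $\sigma_{f_4}^2\lesssim\Lambda^2/(L\eta_t^2)$ and $|\cL f_4|\lesssim\delta_t$. As $L\eta_t\ge\Lambda^{12}$, these imply \eqref{check}.

\emph{The observables $f_5,f_6$.} Here $V_x\le2\Lambda\nu_tw_*^2$. Since $\Lambda\psi w_*\le2$, we also have $|R_{xa}|\le w_*+3\Lambda\psi w_*^2\lesssim w_*$. Hence $|\partial^jR_{xx'}|\lesssim w_*^{j+1}$. Each term of $\partial^jV_x$ has one entry of $R^*R$ and $j$ entries of $R$ or $\bar R$, so $|\partial^jV_x|\lesssim\Lambda\nu_tw_*^{j+2}$. Therefore
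\[
r^j|\partial^jf_5|\lesssim\Lambda rw_*\le1,\qquad r^j|\partial^jf_6|\lesssim r/\psi\le1 .
\]
By \eqref{sigma}, \eqref{drift} and \eqref{nu},
\[
\sigma_{f_5}^2\lesssim\frac{\Lambda^2}{L\eta_t^2},\qquad \cL f_5\lesssim\Lambda\delta_t,\qquad \sigma_{f_6}^2\lesssim\frac{\Lambda^2}{\psi^2\ell\eta_t},\qquad |\cL f_6|\lesssim\frac{\Lambda^5}{\psi\ell\eta_t}.
\]
Since $\psi\ge\Lambda^4\ell^{-1/2}$ and $\ell\ge\Lambda^{12}$, these imply \eqref{check}.
\end{proof}

The entropy of the probability vector $(e^f/\Phi)_{f\in\mathcal F}$ is at most $\log|\mathcal F|$, and $f_*\le\log\Phi$. Hence $\sum_fe^f(f_*-f)\le\Phi\log|\mathcal F|$. Moreover $\Phi\lesssim\chi(\Phi)$ when $\Phi\le Ce^\Lambda$. Lemmas \ref{lem:ode}(a) and \ref{lem:check} now give
\[
\frac{\dd}{\dd t}\E\chi(\Phi)\le C(\log N)\,\theta_t\eta_t^{-1/2}\,\E\chi(\Phi).
\]
By \eqref{int} and Gronwall's inequality, $\E\chi(\Phi)\le e^{C(\log N)^2}$ for all $t$. Markov's inequality yields
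\begin{equation}\label{hp}
\PP(f_*>\Lambda)\le e^{-\Lambda}\,\E\chi(\Phi)\le e^{-\Lambda/2}.
\end{equation}
Together with \eqref{nu}, this proves parts (1) and (3).

\subsection{Second moment estimation}

We prove part (2) by Lemma \ref{lem:ode}(b). Take $\mathcal E=\{f_*\le\Lambda\}$ for the family $f_1,\dots,f_4$. Its probability is controlled by \eqref{hp}, and \eqref{good} and \eqref{drift} hold on it. The required polynomial bounds follow from
\[
R-M=-R\big(\sqrt t\,H+t\,\cS[M]\big)M,
\]
because $\|R\|\le N$, $\|\cS[M]\|\le N$, $r_{i\mu}\le N$ and $\|Mu\|=\|Mv\|=1$.

First let $f=V_u/\nu_t$, which equals $1$ at $t=0$. By \eqref{sigma}, $\sigma_f\lesssim f/(\sqrt L\,\eta_t)\le\Lambda^{-6}\eta_t^{-1/2}f$. With \eqref{drift}, this gives
\[
\frac{\dd}{\dd t}\E f^2\le C\Lambda^{-3}\theta_t\eta_t^{-1/2}\,\E f^2+\theta_tN^{-10}.
\]
By \eqref{int}, $\E V_u^2\lesssim\nu_t^2$ for all $t$. The first bound of part (2) follows from \eqref{nu}.

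Next let $f=\Re(\zeta(R-M)_{uv})$ with $\zeta\in\{1,\ii\}$, which vanishes at $t=0$. We use \eqref{sigma}, \eqref{drift} and $\E V_uV_v/L\lesssim\nu_t^2/L\lesssim(\ell\eta_t)^{-1}$ to get
\[
\frac{\dd}{\dd t}\E f^2\le C\Lambda^3\theta_t\eta_t^{-1/2}\Big(\ell^{-1/2}(\E f^2)^{1/2}+\ell^{-1}\Big).
\]
Integrating gives $\sup_t\E f^2\lesssim\Lambda^6(\log N)^2/\ell$. This completes the proof of Theorem \ref{thm:flow}. \qed

\section{Proof of Theorem \ref{thm:general}}\label{sec:general}

\subsection{Preliminaries}

We first split off the large entries. Work in normalized coordinates with $L\ge2\Lambda^{12}$. Given levels $r_{i\mu}$, let $\Omega=\{(i,\mu):|h_{i\mu}|>r_{i\mu}\}$. Form $\widehat H$ from $H$ by replacing each entry in $\Omega$ with an independent copy of $h_{i\mu}$ conditioned on $|h_{i\mu}|\le r_{i\mu}$. Then $\widehat H$ has independent entries with these conditional laws, and it is independent of $\Omega$.

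\begin{lemma}\label{lem:large}
For $r_{i\mu}=(\Lambda\omega_{i\mu})^{-1}$, the matrix $\widehat H$ satisfies \eqref{trunc}. Moreover $\E|\Omega|^2\lesssim\Lambda^8$ and $\PP(|\Omega|>\Lambda^5)\le e^{-\Lambda}$. If $J$ is the set of row and column indices that occur in $\Omega$, then
\begin{equation}\label{J}
\PP(a\in J)\lesssim\Lambda^4w_a^2/L,\qquad \PP(a,b\in J)\lesssim\Lambda^8w_a^2w_b^2/L^2\quad(a\ne b).
\end{equation}
\end{lemma}

\begin{proof}
For $j=0,1,2$,
\[
\E|h_{i\mu}|^j\mathbf 1_{\{|h_{i\mu}|>r_{i\mu}\}}\le C_4L^{-2}(\Lambda\omega_{i\mu})^{4-j}.
\]
Since $r_{i\mu}\ge(2\Lambda)^{-1}\ge2L^{-1/2}$, this implies \eqref{trunc}. The case $j=0$, independence and \eqref{weights} give \eqref{J} and $\E|\Omega|\lesssim\Lambda^4$. The remaining bounds hold because $|\Omega|$ is a sum of independent Bernoulli variables.
\end{proof}

\begin{lemma}\label{lem:trace}
Let $W$ and $W'$ be Hermitian, and let $S>0$ be real symmetric. Then
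\begin{align}
\big\|\Gamma^{1/2}\big((W-Z)^{-1}-(W'-Z)^{-1}\big)\Gamma^{1/2}\big\|_1&\le2\rank(W-W'),\label{rank}\\
\big\|\Gamma^{1/2}\big(R(Z)-R(Z+\ii S)\big)\Gamma^{1/2}\big\|_1&\le10\Tr\big(S\Im R(Z+\ii S)\big).\label{reg}
\end{align}
The bound \eqref{reg} also holds with $M$ in place of $R$, and $\|\Gamma^{1/2}(M+Z^{-1})\Gamma^{1/2}\|_1\le4\min(p,n)$.
\end{lemma}

\begin{proof}
If $\Im Z'\ge\Gamma$, then $\|\Gamma^{1/2}(W-Z')^{-1}\Gamma^{1/2}\|\le1$. This gives \eqref{rank}.

For \eqref{reg}, multiply $W$ and $Z$ by $S^{-1/2}$ on both sides to reduce to $S=I$. Let $R'=R(Z+\ii)$, and let $P$ be the spectral projection of $R'R'^*$ onto $(1/4,\infty)$. By Ward's identity, $\rank P\le4\Tr\Im R'$. Put $R''=(W-Z-\ii P)^{-1}$. As in the proof of \eqref{rank}, $\|\Gamma^{1/2}(R-R'')\Gamma^{1/2}\|_1\le2\rank P$. Since $\|P^\perp R'\|\le1/2$, the identity
\[
R''-R'=-\ii R'(1+\ii P^\perp R')^{-1}P^\perp R'
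\]
gives $\|\Gamma^{1/2}(R''-R')\Gamma^{1/2}\|_1\le2\|\Gamma^{1/2}R'\|_{\HS}\|R'\Gamma^{1/2}\|_{\HS}\le2\Tr\Im R'$. This proves \eqref{reg}.

To pass to $M$, replace $Z$ by $Z\otimes I_m$, and $X$ by an $mp\times mn$ Gaussian matrix with variance $(mn)^{-1}$. Then $M$ becomes $M\otimes I_m$ and $L$ becomes $mL$, while $\rho_1,\rho_2$ are unchanged. For large $m$, Theorem \ref{thm:flow}(1) applies at $t=1$. With Lemma \ref{lem:large} and \eqref{rank}, it shows that $m^{-1}\Tr(Q\otimes I_m)R\to\Tr QM$ in probability, for every fixed $Q$. The same holds at $Z+\ii S$. The claims about $M$ now follow from \eqref{reg}, and from \eqref{rank} with $W'=0$, by duality.
\end{proof}

The next lemma replaces the usual stability analysis of the self-consistent equation.

\begin{lemma}\label{lem:det}
In coordinates normalized for $Z$, let $0\le s\le c\ell/L$, where $c$ is a small universal constant. Mark quantities at $Z+\ii s$ by a prime. Then $1/2\le\Sigma'\le2$, $L'\asymp L$ and $\ell'\gtrsim\ell$. Moreover $\|M'x\|\asymp\|Mx\|$ for all $x\in\C^N$, and
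\[
|M'_{uv}-M_{uv}|\lesssim\frac{sL}\ell\|Mu\|\|Mv\|.
\]
\end{lemma}

\begin{proof}
Let $d=\ii s+\cS[M'-M]=d_1P_1+d_2P_2$. By \eqref{MDE},
\[
M'=(1-Md)^{-1}M,\qquad M'-M=M'dM,\qquad \Sigma'=1-s+\Im d .
\]
Suppose that $s\le1/4$ and $\|d\|\le1/4$. Since $\|M\|\le1$, all the comparisons in the lemma then hold; in particular $\ell'\ge\frac12\|M'\Gamma^{1/2}\|_{\HS}^2\gtrsim\ell$. It suffices to show that $\|\partial_sd\|\lesssim L/\ell$ in this range. Indeed, a continuity argument then gives $\|d\|\lesssim sL/\ell$ and $\|d\|\le1/4$ for $s\le c\ell/L$, and the last claim follows.

Differentiation gives $\partial_sd=\ii+\cS[M'(\partial_sd)M']$. Write $\Sigma'=\Sigma_1'P_1+\Sigma_2'P_2$, so that $L'=L\Sigma_1'\Sigma_2'$. Put
\[
x_k=\frac{|\partial_sd_k|}{\Sigma_k'},\qquad K_{kl}=\frac{\Sigma_k'\Sigma_l'}{L'}\|P_kM'P_l\|_{\HS}^2=K_{lk}.
\]
The Cauchy--Schwarz inequality gives
\[
x_1\le2+K_{21}x_1+K_{22}x_2,\qquad x_2\le2+K_{11}x_1+K_{12}x_2 .
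\]
By \eqref{norm} at $Z+\ii s$, we have $K_{k1}+K_{k2}=1-\epsilon_k$, where $\epsilon_k>0$ and $\epsilon_1+\epsilon_2=\ell'/L'$. With $b=1-K_{12}\ge\max_k\epsilon_k$, the two inequalities become
\[
bx_1\le2+(b-\epsilon_2)x_2,\qquad bx_2\le2+(b-\epsilon_1)x_1 .
\]
They imply $\epsilon_1x_1+\epsilon_2x_2\le4$ and $|x_1-x_2|\le2/b$. Hence $\max_kx_k\le12L'/\ell'\lesssim L/\ell$.
\end{proof}

\subsection{Proof of the averaged law}

If $\min(p,n)\le4\Lambda^{12}$, part (1) follows by comparing both $R$ and $M$ with $-Z^{-1}$ in Lemma \ref{lem:trace}. So assume $\min(p,n)>4\Lambda^{12}$.

We first choose a regularization. For $S=s_1P_1+s_2P_2\ge0$, let $M'=M(Z+\ii S)$ and $\phi_k=s_k\Tr P_k\Im M'$. The function $\phi_k$ is continuous and vanishes when $s_k=0$. Since $\|M'\|\le\|\Gamma^{-1}\|$, Schur's complement formula gives $P_kM'P_k=-(\ii s_k+O(1))^{-1}$ on the $k$-th block as $s_k\to\infty$, with $Z$ fixed and uniformly in the other variable. Thus $\phi_1\to p$ and $\phi_2\to n$ in the respective limits. The Poincar\'e--Miranda theorem, applied on a large square, provides $S>0$ with
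\[
\phi_1=\phi_2=4\Lambda^{12}.
\]
Equivalently, $S=2\beta\,\cS[\Im M']$, where $\beta=2\Lambda^{12}/L'$ and $L'$ is the value of $L$ at $Z+\ii S$.

Next we place $Z+\ii S$ on a characteristic. Define
\[
W''=\sqrt{1+\beta}\,W,\qquad \cS''=(1+\beta)\cS,\qquad Z''=Z+\ii S-\beta\,\cS[M'].
\]
Then $\Im Z''=\Gamma+S/2$, the matrix $M'$ solves \eqref{MDE} for $(\cS'',Z'')$, and $L''=(1+\beta)L'\ge2\Lambda^{12}$. At $t_0=(1+\beta)^{-1}$,
\[
\sqrt{t_0}\,W''-Z''-(1-t_0)\cS''[M']=W-Z-\ii S .
\]
In the coordinates normalized for $(\cS'',Z'')$, the matrix $S$ becomes the scalar $2\beta/(1+\beta)=4\eta_*$, where $\eta_*=\Lambda^{12}/L''\le1/2$. So Theorem \ref{thm:flow}(1) applies at $t_0$, after the truncation of Lemma \ref{lem:large}. The test matrix $\Theta_\Gamma$ is admissible because $\Gamma\le\Im Z''$.

Let $\widehat R$ denote the resolvent of the correspondingly truncated $W$. With probability at least $1-e^{-\Lambda/3}$,
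\[
|\Omega|\le\Lambda^5,\qquad \big|\Tr\Theta_\Gamma\big(\widehat R(Z+\ii S)-M'\big)\big|\le3\Lambda^5,\qquad \Tr\big(S\Im\widehat R(Z+\ii S)\big)\le16\Lambda^{12}.
\]
We pass from $R(Z)$ to $\widehat R(Z)$ by \eqref{rank}, then to $\widehat R(Z+\ii S)$ by \eqref{reg}, then to $M'$, and finally to $M(Z)$ by Lemma \ref{lem:trace}. This gives
\[
|\Tr\Theta_\Gamma(R-M)|\le4\Lambda^5+160\Lambda^{12}+3\Lambda^5+80\Lambda^{12}\le\Lambda^{13},
\]
which is part (1).

\subsection{Proof of the anisotropic laws}

In part (2) we may assume $\lambda^2\ell\ge\Lambda^{25}$. So in both remaining parts, $\ell\ge\Lambda^{25}$. In coordinates normalized for $Z$, put $Z'=Z+4\ii\Lambda^{12}/L$. By Lemma \ref{lem:det},
\begin{equation}\label{MM}
|M(Z')_{uv}-M(Z)_{uv}|\lesssim\Lambda^{12}\ell^{-1}|u|_M|v|_M .
\end{equation}
By the same lemma, passing from $Z$ to $Z'$ changes $\Sigma$, $L$, $\fq$, $\fm$ and $|u|_M$ by bounded factors, and decreases $\ell$ by at most a bounded factor.

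From now on we use coordinates normalized for $Z'$, and $M$, $L$, $w_a$, $\eta_*$ refer to $Z'$. We keep the original $\ell$, which affects the bounds of Theorem \ref{thm:flow} only by constants. We scale $u$ and $v$ so that $\|Mu\|=\|Mv\|=1$. Now $Z'=Z+\ii S$ with $2\eta_*\le S\le8\eta_*$, and $\eta_*\le1/2$. So Theorem \ref{thm:flow} applies at $Z'$.

Write $R=(H-Z)^{-1}$, $R'=(H-Z')^{-1}$ and $\widehat R=(\widehat H-Z')^{-1}$. The identities $R=(1+\ii R'S)^{-1}R'$ and $R-R'=-\ii R'SR$ show that
\begin{equation}\label{neumann}
16\eta_*\|R'\|\le1\quad\Longrightarrow\quad \|Ru\|\le2\|R'u\|,\quad |R_{uv}-R'_{uv}|\le16\eta_*\|R'u\|\|R'v\|.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:general}(3)]
Take $r_{i\mu}=r=N^\delta\fq$, with any fixed $0<\delta<\min(\varepsilon/2,1/4)$. Since $L^{-1/2}\lesssim\fq\le\sqrt N$ and $w_*\lesssim\fm+N^{-1}$, we have $2L^{-1/2}\le r\le(\Lambda w_*)^{-1}$. By the support condition, $\PP(\Omega\ne\emptyset)\le N^{-d}$ for every fixed $d$. By the Cauchy--Schwarz inequality, the truncation changes means and variances by $O(N^{-d/2})$. Since $\omega_{i\mu}\ge N^{-1}$ and $L\le N$, the matrix $\widehat H$ satisfies \eqref{trunc}.

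Apply Theorem \ref{thm:flow}(3) to $u$, $v$ and the suitably scaled basis vectors. We get
\[
|R'_{uv}-M_{uv}|\prec r+\ell^{-1/2},\qquad \|R'u\|^2+\|R'v\|^2\prec\frac L\ell,\qquad \|R'\|_{\HS}^2\prec\frac L\ell\|M\|_{\HS}^2\le\frac{2L^2}\ell .
\]
Hence $\eta_*\|R'\|\prec\ell^{-1/2}\le N^{-\varepsilon/2}$. Now \eqref{neumann} and \eqref{MM} give \eqref{gen3}, because $\delta$ is arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}(2)]
Use the truncation of Lemma \ref{lem:large}. Let $U$ be the matrix with columns $e_a/w_a$, $a\in J$. It is independent of $\widehat R$. We first show that
\begin{equation}\label{gram}
\Im(U^T\widehat RU)\ge\tfrac18\qquad\text{with probability at least }1-C\Lambda^{15}/\ell .
\end{equation}
By \eqref{J}, the probability that $J$ contains an index with $\|Me_a\|<N^{-1}$ is $O(\Lambda^4/L)$. If there is no such index, the diagonal entries of $U^TM^*MU$ are at least $1/4$. The off-diagonal entries satisfy
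\[
\E\sum_{a,b\in J,\,a\ne b}\frac{|(M^*M)_{ab}|^2}{w_a^2w_b^2}\lesssim\frac{\Lambda^8}{L^2}\|M^*M\|_{\HS}^2\lesssim\frac{\Lambda^8}L .
\]
By independence and Theorem \ref{thm:flow}(2),
\[
\E\|U^T(\widehat R-M)U\|_{\HS}^2\lesssim\frac{\Lambda^7}\ell\,\E|J|^2\lesssim\frac{\Lambda^{15}}\ell .
\]
Since $\Im M\ge M^*M$ and $\ell\lesssim L$, Markov's inequality proves \eqref{gram}.

We have $H-\widehat H=UQU^T$ for a real symmetric matrix $Q$. Hence
\[
R'=\widehat R-\widehat RU\,Q(1+U^T\widehat RUQ)^{-1}\,U^T\widehat R .
\]
If $Q$ is invertible, the middle factor equals $(Q^{-1}+U^T\widehat RU)^{-1}$, which has norm at most $8$ on the event \eqref{gram}. By continuity this bound holds for every $Q$, however large its entries are. Put $\mathcal U_u=\|U^T\widehat Ru\|^2$ and $\mathcal U=\|\widehat RU\|_{\HS}^2$. On the event \eqref{gram},
\begin{equation}\label{wood}
|R'_{uv}-\widehat R_{uv}|\le8\sqrt{\mathcal U_u\mathcal U_v},\qquad \|R'u\|\le\|\widehat Ru\|+8\sqrt{\mathcal U\,\mathcal U_u},\qquad \|R'\|\le\|\widehat R\|_{\HS}+8\,\mathcal U .
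\end{equation}
Theorem \ref{thm:flow}(2), independence and \eqref{J} give
\[
\E\|\widehat Ru\|^2\lesssim\frac L\ell,\qquad \E\|\widehat R\|_{\HS}^2\lesssim\frac{L^2}\ell,\qquad \E\,\mathcal U_u\lesssim\frac{\Lambda^4}\ell,\qquad \E\,\mathcal U\lesssim\frac{\Lambda^4L}\ell .
\]
So, outside an event of probability $O(\Lambda^{24}/\ell)$, we have both \eqref{gram} and $16\eta_*(\|\widehat R\|_{\HS}+8\,\mathcal U)\le1$. In that case \eqref{neumann} and \eqref{wood} yield
\[
|R_{uv}-\widehat R_{uv}|\lesssim\mathcal U_u+\mathcal U_v+\eta_*\big(\|\widehat Ru\|^2+\|\widehat Rv\|^2\big).
\]
The right side has expectation $O(\Lambda^{12}/\ell)$. Also $\E|\widehat R_{uv}-M_{uv}|^2\lesssim\Lambda^7/\ell$, and the error \eqref{MM} is $o(\lambda)$ because $\lambda\ge\Lambda^{25}/\ell$. By Markov's inequality and $\lambda\le1$, the probability in part (2) is at most $C\Lambda^{24}/(\lambda^2\ell)\le\Lambda^{25}/(\lambda^2\ell)$.
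\end{proof}

\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor}}\label{sec:sep}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $A$ and $B$ are invertible, and take $Z=\sqrt zD^{-2}$. Then $R=\sqrt z\,DGD$. The matrix $\sqrt z\,D\Pi D$ solves \eqref{MDE} and has positive imaginary part, so it equals $M$. The two definitions of $\rho_k$, $\ell$ and $\fm$ therefore agree, and
\begin{gather*}
\Gamma^{1/2}(R-M)\Gamma^{1/2}=\sqrt z\,(\Im\sqrt z)(G-\Pi),\\
(R-M)_{D^{-1}u,\,D^{-1}v}=\sqrt z\,(G-\Pi)_{uv},\qquad |D^{-1}u|_M^2=|z|^{1/2}\,\Xi_{uu}.
\end{gather*}
Since $|z|^{1/2}\Im\sqrt z\ge\eta/2$, all three parts follow from Theorem \ref{thm:general}. Under the assumptions of part (3), the second bound in \eqref{gen3} becomes
\begin{equation}\label{DG}
\|\Sigma^{1/2}DGu\|^2\prec|z|^{-1/2}\frac L\ell\,\Xi_{uu}.
\end{equation}

In general, apply this to $A+\delta$ and $B+\delta$, and let $\delta\downarrow0$ with $N$ and $z$ fixed. The matrix $Q=\sqrt z\,\Pi$ is the unique solution of $-Q^{-1}=\sqrt z+D\cS[DQD]D$ with positive imaginary part, and $\|Q\|\le1/\Im\sqrt z$. By compactness and uniqueness it is continuous in $D$. So is $G$. Our estimates are uniform in $A$ and $B$, so they pass to the limit by Fatou's lemma.
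\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By polarization we may take $u=v$. At any point $E+\ii y$ of the segment in the statement, we have $|m_{kc}|\lesssim1$, hence $\|\Pi^{-1}\|\lesssim1$, and $\Im\sqrt{E+\ii y}\asymp y$. The identity
\[
\Im(\sqrt z\,\Pi)=|z|\,\Pi^*\big(\Im\sqrt z+\diag(\rho_2A,\rho_1B)\big)\Pi
\]
and the assumptions on $A$ and $B$ give $\rho_1\asymp y+\rho_2$ and $\rho_2\asymp y+\rho_1$ there. Writing $\rho=\rho_2\gtrsim y$, we obtain
\[
\|\Xi\|+\|\Im(\sqrt z\,\Pi)\|+\fm\lesssim\rho,\qquad \ell\asymp ny\rho,\qquad L\asymp n\rho^2,\qquad \fq\asymp q/\rho .
\]
In particular $\fq\fm\lesssim q$. If $\ell(z)\ge n^{2\varepsilon}$, both claims follow from Theorem \ref{thm:main}, with $\lambda=n^\varepsilon\ell^{-1/2}$ in part (2).

Otherwise, since $\ell\asymp n$ at the top of the segment, there is $z_1=E+\ii y$ with $y>\eta$ and $\ell(z_1)=n^{2\varepsilon}$. From now on $\rho=\rho_2(z_1)\asymp n^{2\varepsilon}/(ny)$. As functions of $\sqrt z$, both $\sqrt z\,G_{uu}$ and $\sqrt z\,\Pi_{uu}$ are Stieltjes transforms of probability measures. Any such transform $g$ satisfies
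\begin{equation}\label{st}
|g(\sqrt z)-g(\sqrt{z_1})|\le|\sqrt z-\sqrt{z_1}|\Big(1+\frac{|\sqrt z-\sqrt{z_1}|}{\Im\sqrt z}\Big)\frac{\Im g(\sqrt{z_1})}{\Im\sqrt{z_1}}\lesssim\frac y\eta\Im g(\sqrt{z_1}).
\end{equation}
Part (2) with $\lambda=1$ shows that $|(G-\Pi)_{uu}(z_1)|\lesssim\rho$ with probability at least $1-\Lambda^{25}n^{-2\varepsilon}$. On this event, \eqref{st} gives $|(G-\Pi)_{uu}(z)|\lesssim y\rho/\eta\asymp n^{2\varepsilon}/(n\eta)$. This proves the first claim.

Now let $X$ have support $q$. At $z_1$, part (3) gives $|(G-\Pi)_{uu}|\prec q+\rho$, and \eqref{DG} gives $\|DGu\|^2\prec\rho/y$. The matrix Bernstein inequality \cite{Tropp}, applied after truncation, gives $\|W\|\prec1$. From $z_1Gu=\sqrt{z_1}\,DWDGu-u$ we get $\|Gu\|^2\prec\rho/y$. Hence
\[
\Im\big(\sqrt{z_1}\,G_{uu}(z_1)\big)=|z_1|(\Im\sqrt{z_1})\|G(z_1)u\|^2\prec\rho .
\]
Now \eqref{st} gives $|(G-\Pi)_{uu}(z)|\prec q+n^{2\varepsilon}/(n\eta)$. Since $\varepsilon$ is arbitrarily small, the second claim follows.
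\end{proof}

\end{document}
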